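# Learning to reflect: a short proof, without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen, Strauch and Trottner constructed a strategy that learns the optimal reflecting barriers of a scalar diffusion with unknown drift. They proved that its regret per unit time is $O(T^{-1/3}\sqrt{\log T})$. We give a short proof of the stronger bound $O(T^{-1/3})$ for the same strategy. The proof applies Itô's formula to three explicit functions and uses no mixing, ergodic theorem or renewal theory. A brief martingale argument also proves their companion theorem for Lévy processes, with the improved rate $T^{-1/2}$ and fewer assumptions.

## 1. Introduction

### Known results

The main theorem of Christensen, Strauch and Trottner [1, Theorem 2.7] bounds the regret per unit time of an exploration–exploitation strategy by $O(T^{-1/3}\sqrt{\log T})$. (Numbering follows the arXiv version.) For a Lévy-driven problem, [1, Theorem 3.10] gives regret $O(T^{-p/(2p+2)})$ when a moment of order $p\ge2$ exists, and $O(\sqrt{\log T/T})$ when the jumps are bounded.

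The strategy builds on Christensen and Strauch [2]. They obtained $O(T^{-1/3})$ for an impulse control problem, where density estimation in $L^1$ suffices. Later work treats optimal stopping [3], multidimensional reflection [4] and a parametric Brownian model [5]. I know of no proof of the two theorems above other than that of [1].

### What is new

Theorem 1 proves the main theorem of [1] with its estimator, bandwidth and exploration schedule unchanged. Each part of the original proof is replaced by a direct calculation.

| Task | In [1] | Here |
|---|---|---|
| Control the exploration time | Hitting-time moments, stochastic ordering, coupling, renewal theorems, variance asymptotics | A one-period estimate and Markov's inequality (Lemma 1) |
| Compute the cost | Ergodic theory of reflected diffusions and regenerative processes | A telescoping identity (Lemma 2) |
| Estimate the density uniformly | Exponential ergodicity, heat kernel bounds, $\beta$-mixing, the maximal inequality of [6], entropy bounds, removal of stationarity | Tanaka's formula and a fourth moment (Lemma 3) |

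The conclusion is also stronger. The logarithm, described as unavoidable in [1, Section 4], disappears. Moreover, [1] discards exploration data beyond length $mT^{2/3}$, for a constant $m$ chosen in terms of the unknown drift. Here every $m>0$ works, and so does discarding nothing.

Theorem 2 improves both Lévy rates to $O(T^{-1/2})$. It needs only finite variance, and it drops the ergodicity and exponential moment hypotheses of [1].

### Credit for methods

Turning an additive functional into a martingale through a Poisson equation is classical; see [10], and [4] for a use with reflection costs. The Tanaka representation of the empirical density is in Kutoyants [7]. Its uniform convergence in distribution at rate $T^{-1/2}$ is known [7, 8, 9]. We need a bound in expectation that is also uniform in the sample length, and we prove it by the method used to show that local time is continuous [11, Theorem VI.1.7].

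## 2. The diffusion theorem

### The model

Let $b$ and $\sigma$ be Lipschitz functions. Assume that, for constants $\mathfrak C\ge1$ and $A,\gamma,\underline\nu,\overline\nu>0$,
$$
\underline\nu\le|\sigma|\le\overline\nu,\qquad |b(x)|\le\mathfrak C(1+|x|),\qquad \operatorname{sgn}(x)\frac{b(x)}{\sigma^2(x)}\le-\gamma\quad\text{for }|x|>A .
$$
Let $\rho$ be the probability density proportional to $\sigma^{-2}(x)\exp\int_0^x 2b/\sigma^2$. Let $F$ be its distribution function, and put
$$
w=\tfrac12\sigma^2\rho,\qquad\text{so that}\qquad w'=b\rho .
$$
The controlled process and its cumulative cost are
$$
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t+dU_t-dD_t,\qquad X_0=0,
$$
$$
J_T=\int_0^Tc(X_t)\,dt+q_uU_T+q_dD_T .
$$
Here $U,D$ are nondecreasing and adapted, $q_u,q_d>0$, and $c\ge0$ is continuous with $\int c\rho<\infty$. The cost rate of reflection at $\xi<\theta$ is
$$
C(\xi,\theta)=\frac{\int_\xi^\theta c\rho+q_uw(\xi)+q_dw(\theta)}{\int_\xi^\theta\rho}. \tag{1}
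$$
With $w(\pm\infty)=0$, this includes $C(-\infty,\infty)=\int c\rho$. Fix $B\ge1$ and set
$$
\mathcal K=[-B,-1/B]\times[1/B,B],\qquad C^*=\min_{\mathcal K}C .
$$
In [1] the global minimum of $C$ is assumed to be attained in $\mathcal K$, so $C^*$ is the benchmark used there.

Finally, assume that $\rho'$ exists and is $\beta$-Hölder on a neighbourhood of $[-B,B]$, for some $\beta\in(0,1]$.

### The estimator

Let $Q$ be a compactly supported Lipschitz kernel with $\int Q=1$ and $\int vQ(v)\,dv=0$. Given a path $Y$, put
$$
\hat\rho_s(x)=\frac1{sh_s}\int_0^sQ\Big(\frac{x-Y_r}{h_s}\Big)dr,\qquad h_s=\frac{(\log s)^2}{\sqrt s}.
$$
Fix $0<a\le\min_{[-B,B]}\rho$. Define $\hat C_s$ from (1) as follows. In the numerator, replace $\rho$ by $\hat\rho_s$ and $w$ by $\sigma^2\hat\rho_s/2$. In the denominator, replace $\rho$ by $\hat\rho_s\vee a$.

### The strategy

Fix $m\in(0,\infty]$, $\mathfrak d>0$ and a set $\mathcal E\subset\mathbb N$ with
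$$
n^{2/3}\le|\mathcal E\cap[1,n]|\le n^{2/3}+\mathfrak d\qquad(n\ge1). \tag{2}
$$
Time is divided into periods $[\tau_{n-1},\tau_n)$ of length $\Delta_n$, with $\tau_0=0$. Each period starts at the state $0$.

* **Exploration, $n\in\mathcal E$.** No control is applied. The period ends when $X$ has visited both $-B$ and $B$ and then returned to $0$. We write $(\xi_n,\theta_n)=(-\infty,\infty)$.
* **Exploitation, $n\notin\mathcal E$.** The process is reflected at barriers $(\xi_n,\theta_n)\in\mathcal K$. Thus $U$ and $D$ are continuous and increase only when $X=\xi_n$ and $X=\theta_n$, respectively. The period ends when $X$ has visited both barriers and then returned to $0$.

Let $S_t$ be the time spent exploring up to $t$. Let $Y$ be the path obtained by joining the exploration periods. An exploitation period starting at time $t$ uses a measurable minimiser over $\mathcal K$ of $\hat C_{s(t)}$, where
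$$
s(t)=S_t\wedge mt^{2/3}.
$$
If $s(t)<2$, any choice in $\mathcal K$ based on the past is allowed.

We have made two conventions of [1] explicit. Barriers stay fixed during a period, as in the proof given there. Smoothness of $\rho$ is assumed on an open set containing $[-B,B]$, as the bias estimate there requires.

**Theorem 1.** *There is a constant $K$ such that, for all $T\ge1$,*
$$
\frac1T\,\mathbb E J_T-C^*\le KT^{-1/3}.
$$

Below, $K$ may change from line to line. It depends on $b$ only through the constants in the assumptions, including the Hölder bound and a bound on $\int c\rho$. The theorem is therefore uniform over such classes of drifts.

## 3. Proof of Theorem 1

### Preliminaries

Lemma 1 will show that $X$ and $Y$ are defined for all times. As noted in [1], $Y$ solves the uncontrolled equation from $0$. Indeed, the periods begin and end at $0$, and the joined increments of $W$ form a continuous local martingale $\widetilde W$ with bracket $s$, hence a Brownian motion.

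Besides Itô's formula, we use two textbook facts.

* **Itô–Tanaka** [11, VI.1.5–1.7]. The path $Y$ has a jointly continuous occupation density $\ell$, so that $\int_0^s\psi(Y_r)\,dr=\int\psi(x)\ell_s(x)\,dx$. If $u'$ is $C^1$ apart from a jump of size $j$ at $x$, Itô's formula for $u(Y_s)$ holds with the extra term $\frac12j\sigma^2(x)\ell_s(x)$.
* **Burkholder–Davis–Gundy (BDG)** [11, IV.4.1]. A continuous local martingale $M$ with $M_0=0$ satisfies $\mathbb E\sup_{s\le t}M_s^4\le K\,\mathbb E\langle M\rangle_t^2$.

For $\phi\in C^1$, put $u(y)=\int_0^y\phi/w$. Then $\frac12\sigma^2u''+bu'=(wu')'/\rho=\phi'/\rho$, so
$$
\boxed{\;du(X_t)=\frac{\phi'}{\rho}(X_t)\,dt+\frac{\phi}{w}(X_t)\,\big(\sigma(X_t)\,dW_t+dU_t-dD_t\big).\;} \tag{3}
$$
Each lemma uses this identity with a different $\phi$.

The inward drift gives two bounds. Let $R=\max(A,B+1)$ and $I=[-R,R]$. For $y\ge R$ and $z\ge0$ we have $w(y+z)\le e^{-2\gamma z}w(y)$. Hence $1-F(y)=\int_y^\infty2w/\sigma^2\le Kw(y)$, and likewise $F(-y)\le Kw(-y)$. On $I$, the explicit formula for $\rho$ shows that $w$ and $\rho$ lie between $1/K$ and $K$. Therefore
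$$
|\mathbf 1_{\{y>x\}}-F(y)|\le Kw(y)\qquad(x\in I,\ y\in\mathbb R). \tag{4}
$$
Outside $I$, no control acts and the drift points inward. Starting from the last visit to $I$, we get $|X_s|\le R+2\sup_{r\le s}|\int_0^r\sigma(X)\,dW|$. The same holds for $Y$. By BDG,
$$
\mathbb E\sup_{s\le t}X_s^4+\mathbb E\sup_{s\le t}Y_s^4\le Kt^2\qquad(t\ge1). \tag{5}
$$

### Lengths of the periods

**Lemma 1.** *We have $\mathbb E[\Delta_n\mid\mathcal F_{\tau_{n-1}}]\le K$. There is also $\kappa>0$ such that, for every finite set $N\subset\mathbb N$,*
$$
\mathbb P\Big(\sum_{n\in N}\Delta_n\le\kappa|N|\Big)\le e^{-\kappa|N|}. \tag{6}
$$
*In particular, each $\tau_n$ is finite, and $\tau_n\to\infty$ and $S_{\tau_n}\to\infty$ almost surely.*

*Proof.* Condition on $\mathcal F_{\tau_{n-1}}$, and let $\xi<0<\theta$ be the two levels that period $n$ must visit. If its control rule is kept in force, $\Delta_n$ is at most the duration of the trip $0\to\theta\to\xi\to0$.

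On an upward leg $dD=0$, and we take $\phi=F$. On the downward leg $dU=0$, and we take $\phi=F-1$. In both cases (3) gives $du(X)\ge dt+dM$ for a local martingale $M$. Since $u$ is monotone, $u(X)$ never exceeds its value at the target of the leg. By localisation and monotone convergence, the expected duration of the leg is at most the increase of $u$ along it. This is at most $\int_{-B}^B1/w\le K$.

Next put $\Lambda=4\mathfrak C+\overline\nu^2$, so that $2xb(x)+\sigma^2(x)\le\Lambda$ for $|x|\le1$. No control acts in a period until $|X|$ reaches $1/B$. Up to that time, $e^{-\Lambda(t-\tau_{n-1})}(1+X_t^2)$ is a bounded supermartingale. Hence
$$
\mathbb E[e^{-\Lambda\Delta_n}\mid\mathcal F_{\tau_{n-1}}]\le(1+B^{-2})^{-1}=:e^{-2\Lambda\kappa}.
$$
By successive conditioning and Markov's inequality, the probability in (6) is at most $e^{\Lambda\kappa|N|}e^{-2\Lambda\kappa|N|}\le e^{-\kappa|N|}$. ∎

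### The cost

Put $\lambda_n=C(\xi_n,\theta_n)\in[0,K]$, and let $\lambda(t)=\lambda_n$ during period $n$.

**Lemma 2.** *For $T\ge1$, we have $\mathbb EJ_T\le\mathbb E\int_0^T\lambda(t)\,dt+K\sqrt T$.*

*Proof.* Consider a period of either type and drop the index $n$. Take
$$
\phi(y)=q_uw(\xi)+\int_\xi^y(c-\lambda)\rho=-q_dw(\theta)+\int_y^\theta(\lambda-c)\rho .
$$
The two expressions agree by (1). If the barriers are finite, $\phi/w$ equals $q_u$ at $\xi$ and $-q_d$ at $\theta$. So in both types of period, (3) reads
$$
du(X_t)=dJ_t-\lambda\,dt+dM_t,
$$
where $M$ is a local martingale.

The two expressions also give $-\lambda F\le\phi\le\lambda(1-F)$ between the barriers. By (4) with $x=0$, it follows that $u(y)\le K|y|$ there.

Now sum over the periods. Each completed period begins and ends at $0$, so its increment of $u(X)$ vanishes. Thus
$$
J_t\le\int_0^t\lambda(r)\,dr+K|X_t|-M_t .
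$$
Localise $M$, take expectations, and apply (5) and monotone convergence. ∎

### The estimation error

Put $\varepsilon_s=\sup_{[-B,B]}|\hat\rho_s-\rho|$. The strategy uses a random sample length, so we bound all large sample lengths at once.

**Lemma 3.** *There is $t_0\ge2$ such that $\mathbb E\sup_{s\ge t}\varepsilon_s\le Kt^{-1/2}$ for all $t\ge t_0$.*

*Proof.* For $x\in I$, take $\phi=\mathbf 1_{(x,\infty)}-F$ and write $u_x$ for the corresponding function $u$. Away from $x$ we have $\phi'/\rho=-1$, and $u_x'$ jumps by $1/w(x)$ at $x$. The Itô–Tanaka form of (3) for $Y$ is therefore
$$
Z_s(x):=\frac{\ell_s(x)}{\rho(x)}-s=u_x(Y_s)-\int_0^s(u_x'\sigma)(Y_r)\,d\widetilde W_r. \tag{7}
$$

Fix $t\ge1$ and write $\|V\|_*=(\mathbb E\sup_{s\le t}V_s^4)^{1/4}$. By (4), $|u_x'|\le K$. So (5) and BDG give
$$
\|Z(x)\|_*\le K\sqrt t,\qquad\text{and hence}\qquad\|\ell_t(x)\|_{L^2(\mathbb P)}\le Kt .
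$$
For $x<y$ in $I$ we have $u_x'-u_y'=\mathbf 1_{(x,y]}/w$. Thus $|u_x-u_y|\le K(y-x)$, and the difference of the two martingales in (7) has bracket at most $K\int_x^y\ell_t$. By BDG and Minkowski's inequality,
$$
\|Z(x)-Z(y)\|_*\le K(y-x)+K\Big\|\int_x^y\ell_t\Big\|_{L^2(\mathbb P)}^{1/2}\le K\sqrt{t(y-x)} .
$$

Cut $I$ into $2^k$ equal intervals. Bounding a maximum of fourth powers by their sum, we see that the largest of the $2^k$ increments of $Z$ has norm at most $2^{k/4}K\sqrt{t2^{-k}}$. Every dyadic point of $I$ is reached from $-R$ using at most one interval from each level $k$. Since $Z$ is continuous,
$$
\Big\|\sup_{x\in I}|Z(x)|\Big\|_*\le K\sqrt t\,\Big(1+\sum_{k\ge0}2^{-k/4}\Big)\le K\sqrt t. \tag{8}
$$

The occupation formula gives
$$
\hat\rho_s(x)=\int Q(v)\,\rho(x-h_sv)\Big(1+\frac{Z_s(x-h_sv)}s\Big)dv .
$$
Choose $t_0$ so that, for $s\ge t_0$, $|x|\le B$ and $v\in\operatorname{supp}Q$, the point $x-h_sv$ lies in $I$ and in the neighbourhood where $\rho'$ is Hölder. Taylor's formula and the two moment conditions on $Q$ then give
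$$
\varepsilon_s\le Kh_s^{1+\beta}+\frac Ks\sup_I|Z_s| .
$$
The first term is at most $Ks^{-1/2}$. For the second, split $[t,\infty)$ into the intervals $[2^jt,2^{j+1}t]$ and use (8):
$$
\mathbb E\sup_{s\ge t}\frac{\sup_I|Z_s|}s\le\sum_{j\ge0}\frac{K\sqrt{2^{j+1}t}}{2^jt}\le Kt^{-1/2}.\qquad∎
$$

### Conclusion

Write $C=P/G$ and $\hat C_s=\hat P/\hat G$ for the quotients defining these functions on $\mathcal K$. We have $\hat G\ge2a/B$. Since $\rho\ge a$ on $[-B,B]$, we also have $|\hat P-P|+|\hat G-G|\le K\varepsilon_s$. Hence
$$
|\hat C_s-C|=\frac{|(\hat P-P)-C(\hat G-G)|}{\hat G}\le K\varepsilon_s .
$$
A minimiser of $\hat C_s$ therefore has true cost at most $C^*+2K\varepsilon_s$.

Let $g_n=(\lambda_n-C^*)^+$. This variable is $\mathcal F_{\tau_{n-1}}$-measurable and at most $K$. Apply (6) to $\{1,\dots,n\}$ and to $\mathcal E\cap[1,n]$. By (2), outside an event of probability at most $2e^{-\kappa n^{2/3}}$,
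$$
s(\tau_n)\ge\kappa'n^{2/3},\qquad\text{where }\kappa'=\min(\kappa,m\kappa^{2/3}).
$$
If $n+1\notin\mathcal E$ and $\kappa'n^{2/3}\ge t_0$, Lemma 3 gives
$$
\mathbb Eg_{n+1}\le K\,\mathbb E\sup_{s\ge\kappa'n^{2/3}}\varepsilon_s+Ke^{-\kappa n^{2/3}}\le Kn^{-1/3}.
$$
By (2), this covers all but $Kk^{2/3}$ of the first $k$ periods. Thus $\sum_{n\le k}\mathbb Eg_n\le Kk^{2/3}$ for every $k\ge1$.

Take $k=\lceil T/\kappa\rceil$. Both parts of Lemma 1 now give
$$
\mathbb E\int_0^T(\lambda(t)-C^*)\,dt\le\sum_{n\le k}\mathbb E[g_n\Delta_n]+KT\,\mathbb P(\tau_k<T)\le Kk^{2/3}+KTe^{-T}\le KT^{2/3}.
$$
By Lemma 2, $\mathbb EJ_T\le C^*T+KT^{2/3}$. This proves Theorem 1. ∎

## 4. The Lévy theorem

The notation of this section is independent of the preceding ones. Let $X$ be a Lévy process started at $0$, with Lévy measure $\Pi$. Assume that $X$ enters $(0,\infty)$ immediately, that $\eta=\mathbb EX_1>0$, and that $\mathbb EX_1^2<\infty$. The overshoot of a level $y\ge0$ is $O_y=X_{T_y}-y$, where $T_y=\inf\{t:X_t>y\}$.

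We use the standard description of the ladder height process $H_u=X_{L_u^{-1}}$, where $L$ is local time at the supremum [12, Chapter VI]. Each $L_u^{-1}$ is a stopping time, and $H$ is a subordinator with the same overshoots as $X$. Let $d_H$ and $\Pi_H$ be its drift and Lévy measure. As in [1], normalise $L$ by $\mathbb EL_1^{-1}=1$. Wald's identity then gives $\mathbb EH_1=\eta$.

Let $\gamma\in C^2(\mathbb R)$ have bounded first derivative. The target function and estimator of [1] are
$$
f(x)=d_H\gamma'(x)+\int\big(\gamma(x+z)-\gamma(x)\big)\Pi_H(dz),\qquad
\hat f_T(x)=\frac{\eta}{X_T}\int_0^{X_T}\gamma'(x+O_y)\,dy,
$$
with $\hat f_T=0$ when $X_T\le0$.

**Theorem 2.** *For every bounded set $\Theta\subset\mathbb R$ there is $K$ such that, for all $T\ge1$,*
$$
\mathbb E\sup_\Theta|\hat f_T-f|\le KT^{-1/2}.
$$
*Any measurable maximiser $\hat\theta_T$ of $\hat f_T$ over $\Theta$ satisfies $\mathbb E[\sup_\Theta f-f(\hat\theta_T)]\le2KT^{-1/2}$.*

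In [1], $\Theta$ contains the global maximiser $\theta^*$ of $f$, and regret is measured against the known-dynamics value $f(\theta^*)$. So Theorem 2 contains both Theorems 3.6 and 3.10 of [1].

*Proof.* The second claim follows from the first, because $\sup_\Theta f-f(\hat\theta_T)\le2\sup_\Theta|\hat f_T-f|$. For the first, enlarge $\Theta$ to a compact interval of length at least one. Write $\|\cdot\|$ for the supremum norm on it.

Each jump of $H$ is a jump of the running supremum of $X$, and so is at most the corresponding jump of $X$. The compensation formula gives
$$
\int z^2\,\Pi_H(dz)\le\mathbb E\sum_{s\le L_1^{-1}}(\Delta X_s)^2=\int z^2\,\Pi(dz)<\infty. \tag{9}
$$

Put $Z_y(x)=\int_0^y\big(\eta\gamma'(x+O_r)-f(x)\big)\,dr$. Since $|f|\le\eta\sup|\gamma'|$, we have $\|Z_y-Z_{y'}\|\le K|y-y'|$ and $\|\hat f_T-f\|\le K$.

On each gap $[H_{v-},H_v)$, the overshoot is $O_r=H_v-r$. On the rest of $[0,H_u)$, a set of measure $d_Hu$, it is zero. Therefore
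$$
M_u(x):=Z_{H_u}(x)=\eta\Big(d_Hu\,\gamma'(x)+\sum_{v\le u}\big[\gamma(x+\Delta H_v)-\gamma(x)\big]\Big)-f(x)H_u. \tag{10}
$$
For $x\in\Theta$ and $z>0$,
$$
|\gamma(x+z)-\gamma(x)|+|\gamma'(x+z)-\gamma'(x)|\le Kz .
$$
For the second term, use local boundedness of $\gamma''$ when $z\le1$ and boundedness of $\gamma'$ when $z>1$. We may therefore differentiate $f$ under the integral and (10) term by term.

As processes in $u$, both $M_u(x)$ and $\partial_xM_u(x)$ are centred Lévy processes of finite variation. Their jumps are at most $K\Delta H_u$ in absolute value. By (9), they are martingales with variance at most $Ku$. Doob's inequality and the elementary bound $\|g\|\le\int_\Theta(|g|+|g'|)$ give
$$
\mathbb E\sup_{u\le2T}\|M_u\|\le K\sqrt T .
$$
Also by (9),
$$
\mathbb E\sup_{u\le2T}\Delta H_u\le\Big(\mathbb E\sum_{u\le2T}(\Delta H_u)^2\Big)^{1/2}\le K\sqrt T .
$$

By Chebyshev's inequality, the event $\{\eta T/2\le X_T\le3\eta T/2\le H_{2T}\}$ has probability at least $1-K/T$. On this event there is $u\le2T$ with $H_{u-}\le X_T\le H_u$. Hence
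$$
\|\hat f_T-f\|=\frac{\|Z_{X_T}\|}{X_T}\le\frac2{\eta T}\sup_{u\le2T}\big(\|M_u\|+K\Delta H_u\big).
$$
The right side has expectation at most $KT^{-1/2}$. The complementary event contributes at most $K/T$. ∎
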